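\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ksp}{\mathbb{K}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Frob}{\mathfrak{F}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RGc}{\mathrm{R}\Gamma_{c}}
\newcommand{\RGcr}{\mathrm{R}\Gamma_{\mathrm{cris}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\KTh}{\mathrm{K}}
\newcommand{\Khat}{\widehat{\mathrm{K}}}
\newcommand{\NK}{\mathrm{NK}}
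\newcommand{\NKhat}{\widehat{\mathrm{NK}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HF}{\mathrm{H}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The range of the noncommutative trace formula]{The range of the noncommutative Grothendieck trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the adic rings over which the Grothendieck trace formula
holds for varieties over a finite field and, for all other adic rings,
the error terms that occur. We also extend the formula, with its error
terms, to arbitrary torsion rings and to higher $\KTh$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\FF$ of characteristic $p$ with $q$ elements. All
schemes over $\FF$ will be separated and of finite type. Let $\Lambda$
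be an \emph{adic ring} with Jacobson radical $J$: the rings
$\Lambda/J^i$ are finite, possibly noncommutative, and $\Lambda$ is
their limit. To a perfect complex $\sF$ of adic sheaves of
$\Lambda$-modules on a scheme $X$, Witte \cite{W1} attaches two classes
in $\KTh_1(\Lambda[[T]])$,
$$
L(\sF,T)=\prod_{x}[1-\Frob_xT^{\deg x}\mid\sF_x]^{-1},\qquad
\cL(\sF,T)=[1-\Frob_{\FF}T\mid\RGc(\overline{X},\sF)]^{-1}.
$$
Here $x$ runs through the closed points of $X$, $\sF_x$ is the stalk at
a geometric point over $x$, $\overline{X}=X\times_{\FF}\overline{\FF}$,
and $\Frob_x$, $\Frob_{\FF}$ are the geometric Frobenius automorphisms.
The \emph{trace formula} is the identity
\begin{equation}\label{eq:TF}
L(\sF,T)=\cL(\sF,T).
\end{equation}

For $\Lambda=\Int_\ell$ with $\ell\neq p$ this is Grothendieck's
theorem, and the main theorem of \cite{W1} establishes it whenever $p$
is invertible in $\Lambda$. Deligne proved it for finite fields of
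characteristic $p$ and disproved it for $\FF_p[\epsilon]/(\epsilon^2)$
\cite[Fonctions $L$ mod $\ell^n$, 2.2 and 4.5]{SGA4h}. For adic
$\Int_p$-algebras there is a constraint on the error, due to Emerton
and Kisin \cite{EK} in the commutative case and to Witte \cite{W2} in
general: the ratio $L/\cL$ is the image of a canonical element
$$
Q(\sF,T)\in\NKhat_1(\Lambda)=\varprojlim_i\NK_1(\Lambda/J^i),
$$
where $\NK_n(B)$ is the kernel of the map $\KTh_n(B[T])\to\KTh_n(B)$
given by $T\mapsto0$.

Our first theorem gives the exact range of validity of \eqref{eq:TF}.
Write $\Lambda=\Lambda'\times\Lambda_{(p)}$, where $p$ is invertible in
$\Lambda'$ and topologically nilpotent in $\Lambda_{(p)}$. For a ring
$B$, let $[B,B]$ be the additive subgroup generated by the elements
$ab-ba$.

\begin{thm}\label{thm:A}
Let $\Lambda$ be an adic ring and let $Z$ be any geometrically
irreducible scheme of positive dimension over $\FF$. The following are
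equivalent.
\begin{enumerate}
\item Formula \eqref{eq:TF} holds for all schemes $X$ over $\FF$ and
all perfect complexes $\sF$ of adic sheaves of $\Lambda$-modules on $X$.
\item It holds for all such complexes on $Z$.
\item One can attach to each such complex $\sF$ on $Z$ some perfect
complex $C(\sF)$ of $\Lambda$-modules with an endomorphism $\varphi$ so
that
$$L(\sF,T)=[1-\varphi T\mid C(\sF)]^{-1}$$
and so that the quasi-isomorphism class of
$\Lambda/J\Lotimes_\Lambda C(\sF)$ depends only on the reduction of
$\sF$ modulo $J$.
\item $\Jac(\Lambda_{(p)})$ lies in the closure of
$[\Lambda_{(p)},\Lambda_{(p)}]$.
\end{enumerate}
\end{thm}

For instance, the formula holds over $\End(\Int/p\oplus\Int/p^2)$,
although it fails over $\Int/p^2$. By (3), a failure cannot be repaired
by another cohomology theory with values in perfect complexes that is
compatible with change of rings. Abe and Crew \cite{AC} prove a
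nonexistence theorem of a similar flavour, based on finite \'etale
descent instead of $L$-functions.

Next we determine the error terms. The constraint of \cite{EK,W2} turns
out to be the only one, already in rank one on the affine line.

\begin{thm}\label{thm:B}
Let $\Lambda$ be an adic $\Int_p$-algebra. Every element of
$\NKhat_1(\Lambda)$ equals $Q(\sF,T)$ for a lisse sheaf $\sF$ of free
$\Lambda$-modules of rank one on $\Aff^1_{\FF}$ with
$\RGc(\Aff^1_{\overline{\FF}},\sF)=0$. In particular, if $a_r\in J$ and
$a_r\to0$, then the class of $1+\sum_{r\geq1}a_rT^r$ is the
$L$-function of such a sheaf.
\end{thm}

For $\Lambda=\Int_p$ this sharpens Wan's theorem \cite{Wan} that the
$L$-function of a lisse $p$-adic sheaf need not be meromorphic.

Both sides of \eqref{eq:TF} are homomorphisms on a Grothendieck group
of sheaves. We define them for every \emph{torsion ring} $\Lambda$,
i.\,e.\ every ring killed by a positive integer, and on all
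$\KTh$-groups of the category of constructible flat sheaves:
$$
L,\ \cL\colon\KTh_n(X,\Lambda)\to
\Khat_{n+1}(\Lambda[[T]])=\varprojlim_N\KTh_{n+1}(\Lambda[T]/(T^N)).
$$
Let $\cN_n(\Lambda)\subset\Khat_{n+1}(\Lambda[[T]])$ be the image of
the $n$-th $\KTh$-group of the category of nilpotent endomorphisms
under $a\mapsto1-aT$ (Definition~\ref{defn:N}).

\begin{thm}\label{thm:C}
Let $\Lambda$ be a torsion ring and $n\geq0$. For every scheme $X$ over
$\FF$, the image of $L/\cL$ on $\KTh_n(X,\Lambda)$ is contained in
$\cN_n(\Lambda_{(p)})$, with equality for $X=\Aff^1_{\FF}$. Thus the
trace formula holds in degree $n$ on all schemes if and only if
$\cN_n(\Lambda_{(p)})$ is trivial. It holds in all degrees if $p$ is
invertible in $\Lambda$ or, more generally, if $\Lambda_{(p)}$ is
regular noetherian.
\end{thm}

Finally, for lisse sheaves on smooth proper schemes the error can be
removed. Theorem~\ref{thm:cris} gives an exact formula in crystalline
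cohomology, in all degrees and for every ring killed by a power of $p$.

The proofs run as follows. The positive part of Theorem~\ref{thm:A}
comes from the $T$-adic filtration on $\KTh_1(\Lambda[[T]])$, whose
graded pieces in positive degree are quotients of
$\Lambda/[\Lambda,\Lambda]$. This device is familiar from
noncommutative Witt vectors \cite{Hes}. For the negative part we produce
infinitely many $L$-functions with the same residual sheaf, while
perfect complexes can account for only finitely many.
Theorem~\ref{thm:B} is proved by deforming the trivial character along
the powers of $J$. Each step is corrected by Artin--Schreier characters
with exponents $q^r-1$, a choice modelled on Wan's examples. A
d\'evissage and a product formula then reduce Theorem~\ref{thm:C} to
degree $0$, where we use Theorem~\ref{thm:B} and the main theorems of
\cite{W1,W2}. Zeta functions and characteristic polynomials have been
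lifted to maps of spectra in other settings in \cite{CWZ,CLMPZ}.

\emph{Outline.} Section~\ref{sec:char} constructs characteristic series
on higher $\KTh$-groups, and Section~\ref{sec:K1} contains the algebra
we need in degree one. The $L$-functions are defined in
Section~\ref{sec:L}. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:line}, and Theorems~\ref{thm:A} and~\ref{thm:C} in
Section~\ref{sec:TF}. Section~\ref{sec:cris} treats crystalline
cohomology.

\section{Characteristic Series}\label{sec:char}

Rings have a unit, modules are left modules unless stated otherwise,
and $\KTh$-groups are written multiplicatively. For a ring $B$ and a
central indeterminate $T$ we put
$$
B[T]_N=B[T]/(T^N),\qquad\Khat_n(B[[T]])=\varprojlim_N\KTh_n(B[T]_N).
$$

Let $\cat{Perf}(B)$ be the stable $\infty$-category of perfect
complexes. Let $\cat{A}$ be an exact category and
$\Phi\colon\cat{A}\to\cat{Perf}(B)$ an exact functor, i.\,e.\ an
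additive functor taking short exact sequences to cofibre sequences.
The $S$-construction turns $\Phi$ into a map of spectra
$\Ksp(\Phi)\colon\Ksp(\cat{A})\to\Ksp(B)$. A natural automorphism
$\alpha$ of $\Phi$ gives a loop at $\Ksp(\Phi)$ in the space of such
maps. Translating the loop to the zero map, we obtain a map
$\Ksp(\cat{A})\to\Omega\Ksp(B)$ and hence homomorphisms
$$
[\alpha\mid\Phi]\colon\KTh_n(\cat{A})\to\KTh_{n+1}(B).
$$
They depend only on the equivalence class of $(\Phi,\alpha)$, are
natural in $\cat{A}$ and $B$, and are trivial for $\alpha=1$. For
$n=0$, the class of an object $A$ goes to the usual class of the
automorphism $\alpha_A$.

\begin{defn}
Let $\varphi$ be a natural endomorphism of $\Phi$ and $d\geq1$. The
automorphisms $1-\varphi T^d$ of the functors $B[T]_N\otimes_B\Phi$
define the \emph{characteristic series}
$$
[1-\varphi T^d\mid\Phi]\colon\KTh_n(\cat{A})\to\Khat_{n+1}(B[[T]]).
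$$
It is trivial modulo $T^d$. Likewise, an endomorphism $f$ of a single
perfect complex $P$ defines $[1-fT^d\mid P]\in\Khat_1(B[[T]])$.
\end{defn}

For rings $\Lambda$ and $R$, let $\cat{M}(\Lambda,R)$ be the exact
category of $\Lambda$-$R$-bimodules that are finitely generated and
projective over $\Lambda$. The biexact functor
$$
\cat{M}(\Lambda,R)\times\cat{Perf}(R[T]_N)\to\cat{Perf}(\Lambda[T]_N),
\qquad(M,P')\mapsto M\Lotimes_RP',
$$
induces a pairing of $\KTh$-theory spectra. Its adjoint is a map of
infinite loop spaces
$$
\mu\colon\Omega^\infty\Ksp(R[T]_N)\to
\Map\big(\Ksp(\cat{M}(\Lambda,R)),\Ksp(\Lambda[T]_N)\big).
$$
Applying $\pi_1$ and letting $N$ vary gives bimultiplicative pairings
$$
\{-,-\}\colon\KTh_n(\cat{M}(\Lambda,R))\times\Khat_1(R[[T]])\to
\Khat_{n+1}(\Lambda[[T]]).
$$

\begin{lem}\label{lem:product}
Let $f$ be an endomorphism of $P\in\cat{Perf}(R)$. For
$y\in\KTh_n(\cat{M}(\Lambda,R))$,
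$$
[1-(1\otimes f)T^d\mid-\Lotimes_RP](y)=\{y,[1-fT^d\mid P]\}.
$$
\end{lem}
\begin{proof}
On the $\infty$-groupoid of perfect complexes, $\mu$ is given by
$P'\mapsto\Ksp(-\Lotimes_RP')$. It therefore carries the loop defined
by the automorphism $1-fT^d$ of $P'=R[T]_N\otimes_RP$ to the loop
defined by the induced automorphism of $-\Lotimes_RP'$. Now translate
both loops to the base point.
\end{proof}

\begin{defn}\label{defn:N}
Let $\cat{Nil}(\Lambda)$ be the exact category of pairs $(M,a)$, where
$M$ is a finitely generated projective $\Lambda$-module and $a$ is a
nilpotent endomorphism. Then $a$ is a natural endomorphism of the
forgetful functor $\Phi$, and we let $\cN_n(\Lambda)$ be the image of
$$
[1-aT\mid\Phi]\colon\KTh_n(\cat{Nil}(\Lambda))\to
\Khat_{n+1}(\Lambda[[T]]).
$$
\end{defn}

\begin{prop}\label{prop:nil}
Let $\Lambda$ be a ring.
\begin{enumerate}
\item If $w\in\Khat_1(R[[T]])$ is in the image of $\NK_1(R)$, then
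$\{y,w\}\in\cN_n(\Lambda)$ for all $y\in\KTh_n(\cat{M}(\Lambda,R))$.
\item If $m\Lambda=0$, every element of $\cN_n(\Lambda)$ has the form
$\{y,[1-tT]\}$ with $y\in\KTh_n(\cat{M}(\Lambda,R))$ and
$R=\Int[t]/(m,t^i)$ for some $i$.
\item If $\Lambda$ is regular noetherian, $\cN_n(\Lambda)$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Higman's trick \cite[III.3.5.1]{Wei}, $w=[1-aT\mid R^s]$ for a
nilpotent endomorphism $a$ of some $R^s$. By Lemma~\ref{lem:product},
$\{y,w\}$ is the characteristic series of the image of $y$ under the
exact functor $M\mapsto(M\otimes_RR^s,1\otimes a)$ to
$\cat{Nil}(\Lambda)$.

(2) The category $\cat{Nil}(\Lambda)$ is the increasing union of the
categories $\cat{M}(\Lambda,\Int[t]/(m,t^i))$, and $\KTh$-groups commute
with such unions. Apply Lemma~\ref{lem:product} with $(P,f)=(R,t)$.

(3) Since $1-aT$ is invertible over $\Lambda[T]$, the homomorphism in
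Definition~\ref{defn:N} factors through $\NK_{n+1}(\Lambda)$. This
group is trivial by \cite[\S6]{Qui}.
\end{proof}

\section{On $\KTh_1(\Lambda[[T]])$}\label{sec:K1}

We write $[g]$ for the class in $\KTh_1$ of a unit or an invertible
matrix $g$, acting on row vectors from the right. The following lemma
is standard.

\begin{lem}\label{lem:kernel}
Let $I$ be a nilpotent ideal of a ring $B$. Every element of the kernel
of $\KTh_1(B)\to\KTh_1(B/I)$ has the form $[1+c]$ with $c\in I$.
\end{lem}
\begin{proof}
Elementary matrices lift from $B/I$ to $B$, so the element is
represented by a matrix congruent to $1$ modulo $I$. Elementary
operations make this matrix diagonal with entries in $1+I$. Its class
is then that of the product of these entries.
\end{proof}

Put $\HH_0(B)=B/[B,B]$. The operator $T\frac{d}{dT}$ is a derivation of
$B[T]_N$, and the trace of a matrix modulo commutators is invariant
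under conjugation. Hence
$$
\gamma\colon\KTh_1(B[T]_N)\to\HH_0(B)\otimes_{\Int}\Int[T]_N,\qquad
[g]\mapsto\tr\Big(g^{-1}\,T\frac{dg}{dT}\Big),
$$
is a homomorphism. We also write $\gamma$ for the limit over $N$.

\begin{lem}\label{lem:graded}
For $r\geq1$, the map $c\mapsto[1+cT^r]$ induces a surjective
homomorphism
$$
\HH_0(B)\to\ker\big(\KTh_1(B[T]_{r+1})\to\KTh_1(B[T]_r)\big),
$$
and $\gamma[1+cT^r]=rcT^r$ modulo $T^{r+1}$.
\end{lem}
\begin{proof}
The map is a homomorphism on $B$ because $2r\geq r+1$, and it is onto
by Lemma~\ref{lem:kernel}. Let $u=a$ and $v=bT^r$ with $a,b\in B$.
Elementary operations transform
$\left(\begin{smallmatrix}1&-u\\v&1\end{smallmatrix}\right)$ into both
$\operatorname{diag}(1+uv,1)$ and $\operatorname{diag}(1,1+vu)$. So
$ab$ and $ba$ have the same image. The formula for $\gamma$ is
immediate.
\end{proof}

\begin{prop}\label{prop:detect}
Let $w\in\Khat_1(B[[T]])$ be trivial modulo $T$. Then $w=1$ in each of
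the following cases.
\begin{enumerate}
\item $\HH_0(B)$ is torsion free and $\gamma(w)=0$.
\item $B$ is finite, $\Jac(B)\subset[B,B]$, and $w$ is trivial modulo
$\Jac(B)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose inductively that $w$ is trivial modulo $T^r$. By
Lemma~\ref{lem:graded} we have $w=[1+cT^r]$ modulo $T^{r+1}$, and it is
enough to show that $c\in[B,B]$. In case (1) this follows from $rc=0$
in $\HH_0(B)$.

In case (2), $B/\Jac(B)$ is a product of matrix rings over finite
fields. Let $\bar c$ be the image of $c$ in one of them. Then
$1=\det(1+\bar cT^r)=1+\tr(\bar c)T^r$ modulo $T^{r+1}$. Thus $\bar c$
has trace zero and is a sum of commutators. It follows that
$c\in[B,B]+\Jac(B)=[B,B]$.
\end{proof}

\section{$L$-Functions}\label{sec:L}

Let $X$ be a scheme over $\FF$ and $\Lambda$ a ring with $m\Lambda=0$
for some $m\geq1$.

\begin{defn}
Let $\cat{E}(X,\Lambda)$ be the exact category of \emph{constructible
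flat sheaves}. These are the \'etale sheaves of $\Lambda$-modules that
are locally constant, with finitely generated projective stalks, on each
member of some finite partition of $X$ into locally closed subschemes.
We put $\KTh_n(X,\Lambda)=\KTh_n(\cat{E}(X,\Lambda))$.
\end{defn}

If $R$ is a finite ring and $\sG\in\cat{E}(X,R)$, then
$M\mapsto M\otimes_R\sG$ is an exact functor from $\cat{M}(\Lambda,R)$
to $\cat{E}(X,\Lambda)$. We denote its effect on $\KTh_n$ by
$y\mapsto y\otimes\sG$.

Let $f\colon Y\to S$ be a connected finite Galois covering with group
$G$, and put $R=(\Int/m)[G]$. Then $f_!(\Int/m)$ is locally free of
rank one over $R$. By Galois descent,
\begin{equation}\label{eq:descent}
M\mapsto M\otimes_Rf_!(\Int/m)
\end{equation}
is an exact equivalence from $\cat{M}(\Lambda,R)$ to the category of
objects of $\cat{E}(S,\Lambda)$ that become constant on $Y$. Its inverse
takes sections over $Y$; compare \cite[Lemma~4.12]{W1}.

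\begin{lem}\label{lem:devissage}
The group $\KTh_n(X,\Lambda)$ is generated by the elements
$y\otimes\sG$, where $R$ is a finite $\Int/m$-algebra,
$\sG\in\cat{E}(X,R)$ and $y\in\KTh_n(\cat{M}(\Lambda,R))$. Every object
of $\cat{E}(X,\Lambda)$ has a finite filtration with graded pieces of
the form $M\otimes_R\sG$.
\end{lem}
\begin{proof}
Consider data $\tau$ consisting of open subschemes
$\emptyset=U_0\subset\dots\subset U_s=X$ with connected strata
$j_i\colon S_i=U_i\setminus U_{i-1}\to X$, together with connected
finite Galois coverings $f_i\colon Y_i\to S_i$. Let
$\cat{E}_\tau\subset\cat{E}(X,\Lambda)$ be the full subcategory of
sheaves that become constant on every $Y_i$. Morphisms between constant
sheaves on a connected scheme are constant. Hence $\cat{E}_\tau$, with
the sequences that are exact as sequences of sheaves, is an exact
category.

An \'etale morphism of finite type is finite over a dense open
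subscheme of its target. By noetherian induction, each object of
$\cat{E}(X,\Lambda)$ therefore lies in some $\cat{E}_\tau$, and any two
of these subcategories lie in a third. So
$\KTh_n(X,\Lambda)=\varinjlim_\tau\KTh_n(\cat{E}_\tau)$.

The extensions by zero from the $U_i$ form an admissible filtration of
the identity functor of $\cat{E}_\tau$, with exact graded pieces
$j_{i!}j_i^*$. By the additivity theorem \cite[\S3]{Qui}, each
$z\in\KTh_n(\cat{E}_\tau)$ is the product of the elements
$j_{i!}j_i^*z$. By \eqref{eq:descent}, the functor $j_{i!}j_i^*$ factors
through $M\mapsto M\otimes_{R}\sG$, where $R$ is the group ring of
$Y_i/S_i$ over $\Int/m$ and $\sG=j_{i!}f_{i!}(\Int/m)$. Both assertions
follow.
\end{proof}

For $R$ finite and $\sG\in\cat{E}(X,R)$, the complex
$\RGc(\overline{X},\sG)$ is perfect \cite[Rapport, 4.9]{SGA4h}. The
projection formula \cite[XVII, 5.2.9]{SGA4} for $X\to\Spec\FF$ gives a
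Frobenius equivariant equivalence
\begin{equation}\label{eq:projection}
M\Lotimes_R\RGc(\overline{X},\sG)\simeq
\RGc(\overline{X},M\otimes_R\sG),
\end{equation}
natural in $M$. By Lemma~\ref{lem:devissage}, $\RGc(\overline{X},-)$ is
thus an exact functor from $\cat{E}(X,\Lambda)$ to
$\cat{Perf}(\Lambda)$.

\begin{defn}
For $z\in\KTh_n(X,\Lambda)$ we define elements of
$\Khat_{n+1}(\Lambda[[T]])$ by
\begin{align*}
L(z,T)&=\prod_x[1-\Frob_xT^{\deg x}\mid(-)_x](z)^{-1},\\
\cL(z,T)&=[1-\Frob_{\FF}T\mid\RGc(\overline{X},-)](z)^{-1}.
\end{align*}
Their ratio $D(z,T)=L(z,T)\cL(z,T)^{-1}$ is the \emph{defect} of $z$.
\end{defn}

Modulo $T^N$, only the finitely many closed points of degree less than
$N$ contribute to the product.

\begin{prop}\label{prop:product}
Let $R$ be finite, $\sG\in\cat{E}(X,R)$ and
$y\in\KTh_n(\cat{M}(\Lambda,R))$. Then
$$
L(y\otimes\sG,T)=\{y,L(\sG,T)\},
$$
and the same formula holds for $\cL$ and for $D$.
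\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:product} to each stalk $\sG_x$ and, using
\eqref{eq:projection}, to $\RGc(\overline{X},\sG)$.
\end{proof}

Now let $\Lambda$ be adic. As in \cite{W1}, perfect complexes of
modules or of sheaves over $\Lambda$ are understood as compatible
systems over the finite quotients of $\Lambda$. By a result of Fukaya
and Kato (\cite[\S1.5]{FK}; see \cite[Proposition~3.5]{W1}),
\begin{equation}\label{eq:limit}
\KTh_1(\Lambda[[T]])=\varprojlim_i\Khat_1\big((\Lambda/J^i)[[T]]\big).
\end{equation}
Modulo $J^i$, a perfect complex of sheaves $\sF$ is quasi-isomorphic to
a bounded complex in $\cat{E}(X,\Lambda/J^i)$. The images of Witte's
classes $L(\sF,T)$ and $\cL(\sF,T)$ are the alternating products of the
classes just defined for the terms of this complex
\cite[Lemma~6.2, Definitions~6.4 and~7.1]{W1}. We again write
$D(\sF,T)$ for the ratio. The following two results will be used.

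\begin{thm}[Witte]\label{thm:witte}
Let $\sF$ be a perfect complex of adic sheaves of $\Lambda$-modules on
$X$.
\begin{enumerate}
\item If $p$ is invertible in $\Lambda$, then $D(\sF,T)=1$.
\item If $\Lambda$ is a $\Int_p$-algebra, there is an element
$Q(\sF,T)\in\NKhat_1(\Lambda)$ with image $D(\sF,T)$. Its formation
commutes with extension of scalars along continuous homomorphisms of
adic $\Int_p$-algebras.
\end{enumerate}
\end{thm}
\begin{proof}
These are \cite[Theorem~7.2]{W1} and \cite[Theorem~4.1]{W2}. The latter
gives $Q$ in $\varprojlim_i\KTh_1((\Lambda/J^i)[T])$. It lies in
$\NKhat_1(\Lambda)$ because $D$ is trivial modulo $T$.
\end{proof}

\section{$L$-Functions on the Affine Line}\label{sec:line}

Let $\Lambda$ be an adic ring, $U$ a connected scheme over $\FF$ and
$\rho\colon\pi_1(U)\to1+J$ a continuous homomorphism. Let $\sF_\rho$ be
the lisse sheaf with stalk $\Lambda$ on which $\sigma\in\pi_1(U)$ acts
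by right multiplication with $\rho(\sigma)^{-1}$. If $\sigma_x$ denotes
an arithmetic Frobenius element at $x$, then
\begin{equation}\label{eq:rankone}
L(\sF_\rho,T)=\prod_x[1-\rho(\sigma_x)T^{\deg x}]^{-1}.
\end{equation}

In the rest of this section, $\Lambda$ is a nonzero adic
$\Int_p$-algebra, $U=\Aff^1_{\FF}=\Spec\FF[z]$ and $\pi=\pi_1(U)$. We
abbreviate $Q(\sF_\rho,T)$ to $Q(\rho)$.

\begin{lem}\label{lem:vanishing}
We have $\HF^2(\pi,\FF_p)=0$ and
$\RGc(\Aff^1_{\overline{\FF}},\sF_\rho)=0$. In particular, $Q(\rho)$
maps to $L(\sF_\rho,T)$.
\end{lem}
\begin{proof}
The group $\HF^2(\pi,\FF_p)$ injects into $\HF^2(U,\FF_p)$, which
vanishes by the Artin--Schreier sequence since $U$ is affine. The same
sequence shows that
$\RG(\mathbb{P}^1_{\overline{\FF}},\FF_p)\to\RG(\infty,\FF_p)$ is a
quasi-isomorphism. So $\RGc(\Aff^1_{\overline{\FF}},\FF_p)=0$. Finally,
the $J$-adic filtration exhibits each $\sF_\rho/J^i\sF_\rho$ as a
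successive extension of constant sheaves $\FF_p$.
\end{proof}

For a continuous homomorphism $\lambda\colon\pi\to\FF_p$ we put
$$
S_\lambda(T)=\sum_x\lambda(\sigma_x)\frac{T^{\deg x}}{1-T^{\deg x}}
\in\FF_p[[T]].
$$

\begin{lem}\label{lem:AS}
Every polynomial in $T\FF_p[T]$ is of the form $S_\lambda(T)$.
\end{lem}
\begin{proof}
For $g\in\FF[z]$, the covering $y^p-y=g(z)$ defines a character
$\lambda$ with $\lambda(\sigma_x)=\Tr_{k(x)/\FF_p}g(x)$. The
coefficient of $T^s$ in $S_\lambda$ is
$$
\sum_{\deg x\mid s}\lambda(\sigma_x)=
\Tr_{\FF/\FF_p}\sum_{\alpha\in\FF_{q^s}}g(\alpha).
$$
Take $g=-bz^{q^r-1}$ with $r\geq1$ and $\Tr_{\FF/\FF_p}b=1$. The sum of
$\alpha^{q^r-1}$ over $\FF_{q^s}$ is $-1$ if $q^s-1$ divides $q^r-1$,
i.\,e.\ if $s\mid r$, and is $0$ otherwise. Hence
$S_\lambda=\sum_{s\mid r}T^s$. These polynomials form a basis of
$T\FF_p[T]$, and $S_\lambda$ is additive in $\lambda$.
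\end{proof}

\begin{lem}\label{lem:twist}
Let $\Lambda$ be finite and let $c\in J$ satisfy $Jc=cJ=0$. For all
$\rho$ and $\lambda$, the map $\rho\cdot(1+c\lambda)\colon\pi\to1+J$ is
a homomorphism, $S_\lambda$ is a polynomial, and
$$
Q(\rho\cdot(1+c\lambda))=Q(\rho)\,[1+cS_\lambda(T)]
\qquad\text{in }\NK_1(\Lambda).
$$
\end{lem}
\begin{proof}
We have $pc=c^2=0$, and $c$ commutes with $1+J$. This gives the first
assertion.

The subring $B=\Int\cdot1+J$ of $\Lambda$ is local with residue field
$\FF_p$, and it contains the values of $\rho$. Form the ring
$B'=B\oplus\FF_p\epsilon$ with $\epsilon^2=0$ and
$J\epsilon=\epsilon J=0$. Regard $\rho$ and
$\rho'=\rho\cdot(1+\epsilon\lambda)$ as homomorphisms to
$1+\Jac(B')$. They agree modulo $\epsilon$. By
Theorem~\ref{thm:witte}.(2) and Lemma~\ref{lem:kernel}, there is a
polynomial $P\in\FF_p[T]$ with
\begin{equation}\label{eq:twist}
Q(\rho')=Q(\rho)\,[1+\epsilon P]\qquad\text{in }\KTh_1(B'[T]).
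\end{equation}
Map this equation to the first $\KTh$-group of the commutative local
ring $(B'/J)[[T]]$, where $B'/J=\FF_p[\epsilon]/(\epsilon^2)$. By
Lemma~\ref{lem:vanishing} and \eqref{eq:rankone} it becomes
$$
1+\epsilon P=\prod_x
\frac{1-T^{\deg x}}{1-(1+\epsilon\lambda(\sigma_x))T^{\deg x}}
=1+\epsilon S_\lambda(T).
$$
So $P=S_\lambda$. Now apply to \eqref{eq:twist} the ring homomorphism
$B'\to\Lambda$ that is the inclusion on $B$ and sends $\epsilon$ to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(u_i)_{i\geq1}\in\NKhat_1(\Lambda)$. We construct compatible
continuous homomorphisms $\rho_i\colon\pi\to1+J/J^i$ with
$Q(\rho_i)=u_i$. Since $\Lambda/J$ is semisimple, $\NK_1(\Lambda/J)$ is
trivial and we take $\rho_1=1$.

Suppose that $\rho_i$ is given, and put $I=J^i/J^{i+1}$. The group
$1+J/J^{i+1}$ is a central extension of $1+J/J^i$ by the elementary
abelian $p$-group $1+I$. As $\HF^2(\pi,\FF_p)=0$, the homomorphism
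$\rho_i$ has a continuous lift $\tilde\rho$ to this group. The element
$u_{i+1}Q(\tilde\rho)^{-1}$ is trivial modulo $I$. By
Lemma~\ref{lem:kernel} and the relation $I^2=0$,
$$
u_{i+1}Q(\tilde\rho)^{-1}=\Big[1+\sum_{r=0}^sc_rT^r\Big]
=\prod_{r=0}^s[1+c_rT^r]
$$
for some $c_r\in I$. Setting $T=0$ shows that $[1+c_0]=1$. By
Lemma~\ref{lem:AS} we can choose characters $\lambda_r$ with
$S_{\lambda_r}=T^r$ for $1\leq r\leq s$. Put
$$
\rho_{i+1}=\tilde\rho\cdot\prod_{r=1}^s(1+c_r\lambda_r).
$$
This is again a lift of $\rho_i$, and repeated application of
Lemma~\ref{lem:twist} gives $Q(\rho_{i+1})=u_{i+1}$.

For $\rho=\varprojlim\rho_i$, the sheaf $\sF_\rho$ has the required
properties by Lemma~\ref{lem:vanishing}. A series as in the last
assertion of the theorem reduces modulo each $J^i$ to an invertible
polynomial with constant term $1$, so it defines an element of
$\NKhat_1(\Lambda)$.
\end{proof}

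\section{The Grothendieck Trace Formula}\label{sec:TF}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All constructions respect the decomposition
$\Lambda=\Lambda'\times\Lambda_{(p)}$. So we may assume that
$m\Lambda=0$, where $m$ is either prime to $p$ or a power of $p$. By
Lemma~\ref{lem:devissage} and Proposition~\ref{prop:product}, the image
of $D$ on $\KTh_n(X,\Lambda)$ is generated by the elements
$$
D(y\otimes\sG,T)=\{y,D(\sG,T)\},
$$
where $\sG$ is a constructible flat sheaf over a finite
$\Int/m$-algebra $R$. If $m$ is prime to $p$, these are trivial by
Theorem~\ref{thm:witte}.(1). If $m$ is a power of $p$, they lie in
$\cN_n(\Lambda)$ by Theorem~\ref{thm:witte}.(2) and
Proposition~\ref{prop:nil}.(1).

Conversely, let $m$ be a power of $p$. By
Proposition~\ref{prop:nil}.(2), a given element of $\cN_n(\Lambda)$ can
be written as $\{y,[1-tT]\}$ with $R=\Int[t]/(m,t^i)$. Since
$t\in\Jac(R)$, Theorem~\ref{thm:B} provides
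$\sG\in\cat{E}(\Aff^1_{\FF},R)$ with $D(\sG,T)=[1-tT]$. The given
element is then $D(y\otimes\sG,T)$. The assertion on regular rings is
Proposition~\ref{prop:nil}.(3).
\end{proof}

For Theorem~\ref{thm:A} we need two more lemmas.

\begin{lem}\label{lem:finite}
Let $B$ be a finite ring and $\bar B=B/\Jac(B)$. Let $C$ range over the
perfect complexes of $B$-modules with $\bar B\Lotimes_BC$ in a fixed
quasi-isomorphism class, and $\varphi$ over their endomorphisms. Then
$[1-\varphi T\mid C]$ takes only finitely many values.
\end{lem}
\begin{proof}
Since $B$ is artinian, we can replace $C$ by a minimal complex $P$,
i.\,e.\ a bounded complex of finitely generated projective modules whose
differentials vanish modulo $\Jac(B)$. Then $\varphi$ is represented by
a chain map. The module $P^i$ is a projective cover of
$\HF^i(\bar B\Lotimes_BC)$. So the graded module $\bigoplus_iP^i$ is
fixed up to isomorphism. As it is finite, there are only finitely many
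choices for the differential and the chain map.
\end{proof}

\begin{lem}\label{lem:infinite}
Let $\Lambda$ and $Z$ be as in Theorem~\ref{thm:A}, and suppose that
condition (4) fails. Then there are a finite quotient $B$ of $\Lambda$
and infinitely many constructible flat adic sheaves of
$\Lambda$-modules on $Z$, all with the same reduction modulo $J$, whose
$L$-functions have pairwise distinct images in $\Khat_1(B[[T]])$.
\end{lem}
\begin{proof}
By assumption there are $a\in\Jac(\Lambda_{(p)})$ and a quotient
$B=\Lambda_{(p)}/\Jac(\Lambda_{(p)})^i$ such that $a$ is nonzero in the
finite $p$-group $\HH_0(B)$. Let $j\colon U=\Spec A\to Z$ be a nonempty
affine open subscheme. By the Lang--Weil estimates, $U$ has a closed
point $x_r$ of degree $r$ for every large $r$. We consider only those
$r$ that are prime to $p$.

By Artin--Schreier--Witt theory, a Witt vector $g\in W(A)$ defines a
continuous character $\lambda\colon\pi_1(U)\to\Int_p$ with
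$\lambda(\sigma_x)=\Tr_{W(k(x))/\Int_p}g(x)$. These trace maps are
surjective, and by the Chinese remainder theorem we can prescribe
$g(x)$ at finitely many closed points. So there is a character
$\lambda_r$ with $\lambda_r(\sigma_{x_r})=1$ and
$\lambda_r(\sigma_x)=0$ for all other closed points $x$ of degree at
most $r$.

As $1+\Jac(\Lambda_{(p)})$ is a pro-$p$ group, we can define
$\rho_r=(1+a)^{\lambda_r}$ and $\sF_r=j_!\sF_{\rho_r}$. The reduction
of $\sF_r$ modulo $J$ is $j_!(\Lambda/J)$. By \eqref{eq:rankone},
$$
L(\sF_r,T)\,L(j_!\Lambda,T)^{-1}=[1+aT^r]
\qquad\text{in }\KTh_1(B[T]_{r+1}).
$$
This class is trivial modulo $T^r$. It is nontrivial modulo $T^{r+1}$,
because $\gamma$ sends it to $raT^r\neq0$. Hence different $r$ give
different $L$-functions over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (1) implies (2). If (2) holds, then
$C(\sF)=\RGc(\overline{Z},\sF)$ satisfies (3) by the projection formula.
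Lemmas~\ref{lem:finite} and~\ref{lem:infinite} show that (3) implies (4).

Assume (4). By Theorem~\ref{thm:witte}.(1) we may suppose that
$\Lambda=\Lambda_{(p)}$. By \eqref{eq:limit} we may then replace
$\Lambda$ by $B=\Lambda/J^i$, which satisfies $\Jac(B)\subset[B,B]$. The
defect $D(\sF,T)$ is trivial modulo $T$. It is also trivial modulo
$\Jac(B)$, by Theorem~\ref{thm:witte}.(2) and the vanishing of $\NK_1$
for semisimple rings. Proposition~\ref{prop:detect}.(2) gives
$D(\sF,T)=1$, which proves (1).
\end{proof}

\begin{exmpl}\quad
\begin{enumerate}
\item A commutative adic $\Int_p$-algebra satisfies the trace formula
if and only if it is a product of finite fields.
\item Let $\Lambda=\End(\Int/p\oplus\Int/p^2)$. Its radical is
additively generated by the inclusion $u\colon\Int/p\to\Int/p^2$, the
projection $v\colon\Int/p^2\to\Int/p$, and $uv=p$. The first two are
commutators with an idempotent, and $uv=uv-vu$. So the trace formula
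holds.
\item Let $\Lambda=\FF_{p^s}[\Pi]/(\Pi^s)$, where $\Pi b=b^p\Pi$ for
$b\in\FF_{p^s}$. If $\FF_{p^s}=\FF_p(\zeta)$, then
$\zeta b\Pi^i-b\Pi^i\zeta=(\zeta-\zeta^{p^i})b\Pi^i$, and these
elements span the radical. So the trace formula holds, although for
$s\geq2$ this local ring has infinite global dimension.
\end{enumerate}
\end{exmpl}

\section{The Crystalline Trace Formula}\label{sec:cris}

The sheaves of Lemma~\ref{lem:infinite} are extensions by zero from an
affine scheme. For lisse sheaves on a smooth proper scheme there is no
obstruction of this kind.

Let $X$ be smooth and proper over $\FF$ and let $\Lambda$ be any ring
with $p^k\Lambda=0$. Put $W=W(\FF)$, and let a subscript $W$ denote
extension of scalars from $\Int_p$ to $W$. The de~Rham--Witt complex
$W_k\Omega^\bullet_X$, a complex of \'etale sheaves, computes
crystalline cohomology over $W/p^k$ \cite[II.1.4]{Ill}. The $q$-th
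power map of $\mathcal{O}_X$ induces a $W$-linear endomorphism
$\varphi$ of it. For $\sF$ in the exact category
$\cat{L}(X,\Lambda)\subset\cat{E}(X,\Lambda)$ of locally constant
sheaves we set
$$
\RGcr(X,\sF)=\RG\big(X_{\text{\'et}},
\sF\Lotimes_{\Int/p^k}W_k\Omega^\bullet_X\big).
$$

\begin{thm}\label{thm:cris}
The complexes $\RGcr(X,\sF)$ are perfect over $\Lambda_W$. For all
$n\geq0$ and $z\in\KTh_n(\cat{L}(X,\Lambda))$,
$$
L(z,T)=[1-\varphi T\mid\RGcr(X,-)](z)^{-1}
\qquad\text{in }\Khat_{n+1}(\Lambda_W[[T]]).
$$
\end{thm}
\begin{proof}
We may assume that $X$ is connected. Since $X$ is normal, each object
of $\cat{L}(X,\Lambda)$ corresponds to a discrete $\pi_1(X)$-module. As
this module is finitely generated over $\Lambda$, the action factors
through a finite quotient. Thus $\cat{L}(X,\Lambda)$ is the filtered
union of the essential images of the functors \eqref{eq:descent}, and
we may fix a connected Galois covering $f\colon Y\to X$ with group $G$.

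Let $R=(\Int/p^k)[G]$ and $\sG=f_!(\Int/p^k)$. Let $C$ be the
crystalline cohomology complex of $Y$ over $W$, on which $g\in G$ acts
by $(g^{-1})^*$. It has bounded, finitely generated cohomology, and its
derived reduction modulo $p^k$ is
$\RG(Y,W_k\Omega^\bullet_Y)=\RGcr(X,\sG)$ \cite[II.2.7]{Ill}. The
\'etale site of $X$ has finite $p$-cohomological dimension. Hence the
projection formula gives, for every right $R$-module $M$, a natural
$\varphi$-equivariant equivalence
\begin{equation}\label{eq:crisproj}
\RGcr(X,M\otimes_R\sG)\simeq M\Lotimes_R\RGcr(X,\sG)
\simeq M_W\Lotimes_{W[G]}C.
\end{equation}
Apply this with $k=1$ and $M=\FF_p[G]/\Jac(\FF_p[G])$. The left side is
bounded and $M_W=W[G]/\Jac(W[G])$. So the minimal projective resolution
of $C$ is bounded, and $C$ is perfect over $W[G]$. The first assertion
now follows from \eqref{eq:crisproj}.

By \eqref{eq:crisproj} and Lemma~\ref{lem:product} for the rings
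$\Lambda_W$ and $W[G]$, it remains to prove
$$
L(f_!W,T)=[1-\varphi T\mid C]^{-1}
\qquad\text{in }\Khat_1(W[G][[T]]).
$$
The $W$-module $\HH_0(W[G])$ is free on the conjugacy classes of $G$.
By Proposition~\ref{prop:detect}.(1) it is enough to compare the images
under $\gamma$. For an endomorphism $h$ of a perfect complex $P$ we have
$$
\gamma[1-hT^d\mid P]=-d\sum_{s\geq1}\tr(h^s\mid P)T^{ds},
$$
where $\tr$ is the Hattori--Stallings trace. So we must show, for each
$r\geq1$, that
\begin{equation}\label{eq:traces}
\sum_{\xi\in X(\FF_{q^r})}\tr\big(\Frob_{\FF}^r\mid W[Y_\xi]\big)
=\tr(\varphi^r\mid C)\qquad\text{in }\HH_0(W[G]),
\end{equation}
where $Y_\xi\subset Y(\overline{\FF})$ is the fibre over $\xi$.

We compare coefficients in the manner of \cite[Rapport, \S4]{SGA4h}.
The coefficient of the class of $g$ in $\tr(h\mid P)$, multiplied by the
order of the centraliser of $g$, is the $W$-linear trace of $g^{-1}h$
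on $P$. This is checked directly for $P=W[G]$ and follows in general by
additivity. Let $F$ be the $q$-Frobenius endomorphism of $Y$. Then
$\Frob_{\FF}^r$ acts on $Y_\xi$ as $F^{-r}$, so the left side of
\eqref{eq:traces} gives the number of fixed points of $F^rg$ on
$Y(\overline{\FF})$. The right side gives the alternating trace of
$(F^rg)^*$ on the crystalline cohomology of $Y$. Since $F^rg$ has
differential zero, its fixed points are transversal. The two numbers
therefore agree by the Lefschetz formula in crystalline cohomology
\cite[VII.3]{Ber}. As $W$ is torsion free, \eqref{eq:traces} follows.
\end{proof}

\end{document}
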